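\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newenvironment{clmproof}{\begin{proof}[Proof of Claim]}{\end{proof}}
\newcommand{\cay}{\overrightarrow{\operatorname{Cay}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}

\title{\MakeUppercase{Hamilton paths in Cayley digraphs of nilpotent groups
with commutator subgroup of bounded rank}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Cayley digraph of a group has an arc from $x$ to $xs$ for each $s$ in a
fixed subset. Morris asked whether every connected Cayley digraph of a finite
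nilpotent group $G$ has a hamiltonian path, and proved this when at most one
Sylow subgroup is non-abelian. We prove it for any number $k$ of non-abelian
Sylow subgroups, provided that $G'$ has rank at most $k$ and the primes
dividing $|G'|$ are large in terms of $k$. The generating set, the nilpotency
class and the abelian Sylow subgroups are arbitrary.
\end{abstract}

\section*{AI disclosure}

This paper, including its proofs, was produced by an AI system. It has not
been checked by a human referee.

\section{Introduction}

The \emph{Cayley digraph} $\cay(G;S)$ has vertex set $G$ and an arc $x\to xs$
for all $x\in G$ and $s\in S$. Lov\'asz's conjecture predicts that its
underlying graph has a hamiltonian path whenever it is connected. In this
generality, Ma and Zhao~\cite{MaZhao} have recently obtained a cycle of linear
length. A \emph{directed} hamiltonian path need not exist, even when $G$ is
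metacyclic~\cite{Morris2013}. No nilpotent counterexample is known, and
Morris~\cite{Morris2012,Morris2013} asked whether every connected Cayley
digraph of a nilpotent group has a hamiltonian path.

The answer is positive for abelian groups~\cite{HS}. For $p$-groups,
Witte~\cite{Witte} found hamiltonian cycles, and Maghsoudi, Maru\v{s}i\v{c}
and Miraftab~\cite{MMM} have carried this over to vertex-transitive graphs of
prime-power order. Morris~\cite{Morris2012} answered his question when
$|S|=2$, and when at most one Sylow subgroup of $G$ is non-abelian. In the
undirected setting, Ghaderpour and Morris~\cite{GM} found hamiltonian cycles
for nilpotent groups whose commutator subgroup $G'$ is cyclic, and Li and
Methuku~\cite[Theorem~6.2]{LM} found long cycles for nilpotent groups of
bounded rank and class. We know of no earlier directed result that covers all
generating sets of a nilpotent group with two non-abelian Sylow subgroups.
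The following theorem allows any number of them.

\begin{thm}\label{thm:main}
For every $k\ge1$ there is a number $p_0=p_0(k)$ with the following property.
Let $G$ be a finite nilpotent group such that
\begin{enumerate}
\item[\rm(i)] every subgroup of $G'$ can be generated by $k$ elements, and
\item[\rm(ii)] $|G'|$ has at most $k$ distinct prime divisors, each at least
$p_0$.
\end{enumerate}
Then every connected Cayley digraph of $G$ has a directed hamiltonian path.
\end{thm}

The theorem applies, for instance, to every nilpotent group whose order is a
product of $k$ sufficiently large primes, not necessarily distinct. It also
applies to groups of unbounded class (Example~\ref{exa:sl2}). Forgetting
directions, we obtain Lov\'asz's conjecture for the Cayley graphs of all these
groups. We do not settle Morris's question in full: non-abelian Sylow
subgroups for small primes, or of large rank, remain untreated. We make no
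attempt to optimize $p_0$.

The first half of the proof is a lifting lemma. We start from a cycle in the
quotient of the digraph by a subgroup $A$, together with local alternatives to
this cycle whose voltages generate $A$. We give up one alternative, pass to a
normal subgroup $N$ that contains the other voltages and has cyclic quotient,
and unroll the cycle. This descent goes back to Witte~\cite{Witte}, and we use
it in the form of the cyclic-layer lemma in~\cite[Section~2]{MMM}. There the
alternatives are parallel arcs. Our quotients need not have parallel arcs, so
we exchange three arcs at a time. Such an exchange may break the cycle, but
three suitably placed exchanges do not. Lemma~\ref{lem:lift} shows that the
unrolled cycle can always be made to contain many such triples, so the descent
can continue for any number of steps.

The second half provides the starting point in $G/G'$. Locally this quotient
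looks like $\Z^d$. We prescribe a cycle factor on many large patches, complete
it by Birkhoff's theorem, and merge its cycles by flipping hexagons, as one
does in lozenge tilings. Three-arc exchanges were used to merge cycles in
circulant digraphs by Locke and Witte~\cite{LW}. They preserve the parity of
the number of cycles, an obstruction of the kind found by Rankin~\cite{Rankin},
so we may be left with two cycles. This is enough for a hamiltonian path.

The lifting lemma is proved in Section~2, and Theorem~\ref{thm:main} in
Section~3.

Paths and cycles in digraphs are directed. A \emph{cycle factor} is a
permutation $\sigma$ of the vertices such that every $x\to\sigma(x)$ is an
arc. Permutations are composed from right to left.

\section{Results on lifting}

Fix $k$. We choose constants $M$, $L$, $M'$, $p_0$ in this order, each large
in terms of $k$ and its predecessors. Further lower bounds on $p_0$ are imposed
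in Section~3. Let $G$ be as in Theorem~\ref{thm:main}, let $X=\cay(G;S)$, and
let $A\le G'$. The group $G$ acts on $X$ by left multiplication. We write
abelian quotients additively, and use the same letter for an element and its
image.

\begin{defn}
Let $\Omega$ be a nonempty union of cosets $Ax$. An \emph{$A$-tour} on
$\Omega$ is a cycle factor $\sigma$ of $X[\Omega]$ that commutes with $A$ and
permutes these cosets in a single cycle, the \emph{quotient cycle}.

Let $m$ be the length of that cycle. If $\sigma^m(x)=bx$, then the image
$\beta$ of $b$ in $A/A'$ does not depend on $x$. If $x,y\in\Omega$ lie in
different cosets, then $\sigma^j(x)=ay$ for a unique $0<j<m$ and $a\in A$. We
write $\mu(x,y)$ for the image of $a$ in $A/A'$.

A \emph{switch} $U=(u_0,u_1,u_2;c)$ consists of vertices
$u_0,u_1,u_2\in\Omega$ in different cosets and a \emph{voltage} $c\in A$ such
that, with $u_3=cu_0$, each $u_i\to\sigma(u_{i+1})$ is an arc. To \emph{flip}
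$U$ is to send $au_i$ to $\sigma(au_{i+1})$ instead of $\sigma(au_i)$, for all
$a\in A$ and $i=0,1,2$. We put $gU=(gu_0,gu_1,gu_2;gcg^{-1})$.
\end{defn}

\begin{exa}\label{exa:hex}
Let $A=G'$ and $a_0,a_1,a_2\in S$, with subscripts of the $a_i$ read
modulo~$3$. Given $u_0$, put $u_{i+1}=u_ia_{i+1}a_i^{-1}$. Then $u_3=cu_0$,
where
\begin{equation}\label{eq:voltage}
c=u_0\,(xyx^{-1}y^{-1})\,u_0^{-1},\qquad x=a_1a_0^{-1},\quad y=a_2a_1^{-1}.
\end{equation}
If $u_0,u_1,u_2\in\Omega$ lie in different cosets and $\sigma(u_i)=u_ia_{i-1}$,
then $\sigma(u_{i+1})=u_ia_{i+1}$. So $(u_0,u_1,u_2;c)$ is a switch.
\end{exa}

A \emph{functional} on $A$ is a nonzero homomorphism $A\to\Z_p$ with $p$
prime. It factors through the Frattini quotient $V(A)=A/\Phi(A)$.

\begin{lem}\label{lem:linear}
\begin{enumerate}
\item[\rm(a)] A subset generates $A$ if and only if it generates the abelian
group $V(A)$. Subgroup chains in $V(A)$ have length at most $k^2$, so minimal
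generating sets of $A$ have at most $k^2$ elements.
\item[\rm(b)] Let $T$ be the automorphism of $V(A)$ given by conjugation by an
element of $N_G(A)$, let $\lambda$ be a functional, and let $c\in V(A)$. If
the sequence $(\lambda(T^tc))_{t\in\Z}$ is not identically zero, then it has
no $k$ consecutive zeros, and the sequence $\lambda(T^t(1+T+T^2)c)$ is not
identically zero either.
\end{enumerate}
\end{lem}

\begin{proof}
By the Burnside basis theorem, $V(A)$ is a direct sum of at most $k$ vector
spaces over distinct prime fields, each of dimension at most $k$. This gives
(a). By the Cayley--Hamilton theorem, the sequence in (b) satisfies a linear
recurrence of order at most $k$, which can be run in both directions. Since
$G$ is nilpotent, so is $T-1$. As $p_0>3$, the map
$1+T+T^2=3+(T-1)(T+2)$ has an inverse that is a polynomial in $T$. Both
assertions of (b) follow.
\end{proof}

A \emph{move} is a triple $(U,U',U'')$ of switches for which the quotient
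cycle contains three disjoint paths $I_0,I_1,I_2$, where $I_i$ starts at
$Au_i$, has $Au_i'$ as an interior vertex, and ends at $Au_i''$. We
\emph{perform} the move by flipping all three switches. In the quotient, with
subscripts modulo $3$, this replaces the path from $Au_i$ to $A\sigma(u_i'')$
by
\[
Au_i\to A\sigma(u_{i+1})\leadsto Au'_{i+1}\to A\sigma(u'_{i+2})
\leadsto Au''_{i+2}\to A\sigma(u''_i).
\]
The three new paths have the same ends as the old ones, and together they
cover the same vertices. Hence the result is again an $A$-tour on $\Omega$.

Suppose that the lift of the $i$th path starting at $u_i$ ends at
$a\sigma(u_i'')$ before the move and at $a^*\sigma(u_i'')$ after it. Put
$\delta_i=a^*-a\in A/A'$. Each half of each $I_i$ is still traversed once, and
each switch contributes its voltage once, when it is entered at its last
vertex. Therefore
\begin{equation}\label{eq:gamma}
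\gamma:=\delta_0+\delta_1+\delta_2=c+c'+c''.
\end{equation}

Let $\cU$ be a set of switches. A \emph{pair} of $\cU$ is an ordered pair
$(u_i,u_j)$ of distinct vertices of one switch in $\cU$, with $0\le i,j\le2$.
The \emph{tests} of a functional $\lambda$ are the quantities
\[
\lambda(\beta)\qquad\text{and}\qquad
\lambda\bigl(\mu(x,y)+\ell\beta\bigr)
\quad\text{for each pair $(x,y)$ and each }0\le\ell<L .
\]
We say that two moves meet, or that a move avoids $\cU$, according to the
vertices of the paths $I_i$. Performing a move that avoids $\cU$ leaves the
members of $\cU$ as switches, and changes the two kinds of test by
\begin{equation}\label{eq:change}
\lambda(\gamma)\qquad\text{and}\qquad
\lambda\Bigl(\sum_{i=0}^2(v_i+\ell)\delta_i\Bigr).
\end{equation}
Here $v_i=1$ if $I_i$ lies on the path from $Ax$ to $Ay$ in the quotient
cycle, and $v_i=0$ otherwise. The move is \emph{active} for a test if this
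change is nonzero. Pairwise disjoint moves can be performed together, and
their changes add.

\begin{defn}
An $A$-tour is \emph{flexible} if there are a set $\cU$ of at most $k^2$
switches whose voltages generate $A$, and a set $\cM$ of moves avoiding $\cU$,
each meeting at most $45k^2$ others, such that for every functional on $A$:
\begin{enumerate}
\item[(F1)] every test has at least $M$ active moves in $\cM$;
\item[(F2)] for every pair, all but at most one of its $L$ tests have at least
$M'$ active moves in $\cM$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:tune}
Consider a flexible $A$-tour and at most $k$ functionals on $A$. We can
perform pairwise disjoint moves of $\cM$ so that all tests of these
functionals become nonzero.
\end{lem}

\begin{proof}
There are at most $F_2=k(6k^2L+1)$ tests. By (F2), at most $F_1=k(6k^2+1)$ of
them have fewer than $M'$ active moves; call these \emph{scarce}. Select
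pairwise disjoint moves greedily: first $25F_1^2$ active moves for each scarce
test, and then $25F_2^2$ for each other test. This is possible when
$M\ge25F_1^3(45k^2+1)$ and $M'\ge50F_2^3(45k^2+1)$. Perform each selected move
independently with probability $1/2$.

We use the standard Fourier estimate (compare~\cite{Halasz}). Let
$a_1,\dots,a_h$ be nonzero elements of $\Z_p$. By H\"older's inequality, a
random subset sum of them takes any given value with probability at most
\[
\frac1p\sum_{t\in\Z_p}\prod_{j=1}^h\Bigl|\cos\frac{\pi ta_j}p\Bigr|
\le\frac1p\sum_{t\in\Z_p}\Bigl|\cos\frac{\pi t}p\Bigr|^h
\le\frac1p+\int_{\mathbb R}e^{-h\pi^2x^2/2}\,dx\le\frac1p+\frac1{\sqrt h}.
\]
So the probability that some test vanishes is at most
$F_2/p_0+1/5+1/5<1$.
\end{proof}

\begin{lem}\label{lem:lift}
If there is a flexible $A$-tour on $\Omega$, then $X$ has a cycle with vertex
set $\Omega$.
\end{lem}

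\begin{proof}
We use induction on $|A|$. When $A$ is trivial, the tour is such a cycle.
Otherwise, after discarding switches, let $\cU=\{U_0,\dots,U_r\}$ have
voltages $c_0,\dots,c_r$ that form a minimal generating set of $A$. Let $N$ be
the normal closure of $c_1,\dots,c_r$ in $A$. By Lemma~\ref{lem:linear}(a),
$N\ne A$. Hence $N$ is the kernel of a surjection $\phi\colon A\to\Z_n$ with
$n\ge p_0$.

Apply Lemma~\ref{lem:tune} to the reductions of $\phi$ modulo the primes
dividing $n$. Let $\sigma$ be the resulting tour and $m$ the length of its
quotient cycle. Now $\phi(\beta)$ generates $\Z_n$. Choose $g\in A$ with
$\phi(g)=\phi(\beta)$. Then $N\sigma^m(x)=Ngx$ for all $x\in\Omega$. So
$\sigma$ is an $N$-tour, its quotient cycle $C$ has length $mn$, and $g$
rotates $C$ by $m$ steps. For each pair $(x,y)$ of $\cU$ we have
$\phi(\mu(x,y)+\ell\beta)\ne0$ whenever $0\le\ell<L$, which means that
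\begin{equation}\label{eq:far}
\text{the path from $Nx$ to $Ny$ in $C$ has length at least $Lm$.}
\end{equation}
By induction, it remains to prove the following.

\begin{clm}
The $N$-tour $\sigma$ is flexible.
\end{clm}

\begin{clmproof}
For $1\le f\le r$ and $t\in\Z$, the translate $g^tU_f$ is a switch of the
$N$-tour, and its pairs satisfy \eqref{eq:far}. Every $A$-conjugate of $c_f$
is $N$-conjugate to some $g^tc_fg^{-t}$. By Lemma~\ref{lem:linear}(a), there is
therefore a set $\cU^*$ of at most $k^2$ of these switches whose voltages
generate $N$.

By \eqref{eq:far}, the triples
\[
W_{f,t}=(g^tU_f,\ g^{t+1}U_f,\ g^{t+2}U_f)\qquad(1\le f\le r,\ 0\le t<n)
\]
are moves, with paths $I_i$ of length $2m$. Each of them meets at most $45r$
others. For fixed $f$, a vertex of $C$ lies in at most nine of them, so at
most $27k^2$ fail to avoid $\cU^*$. Let $\cM^*$ consist of those that avoid
$\cU^*$.

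Let $\lambda\colon N\to\Z_p$ be a functional, and let $T$ be conjugation by
$g$ on $V(N)$. Fix $f$ such that $\lambda(T^tc_f)$ is not identically zero,
and write $U_f=(u_0,u_1,u_2;c_f)$. If $\delta_i$ and $\gamma$ belong to
$W_{f,0}$, then $T^t\delta_i$ and $T^t\gamma$ belong to $W_{f,t}$. By
\eqref{eq:gamma} and Lemma~\ref{lem:linear}(b), the sequence
$\lambda(T^t\gamma)$ is not identically zero, and the test $\lambda(\beta)$
has at least $\lfloor n/k\rfloor-27k^2\ge M$ active moves.

Next fix a pair $(x,y)$ of $\cU^*$. The path $J$ from $Nx$ to $Ny$ in $C$ has
length $\theta m$ for a real number $\theta\ge L$. Define $v(t)\in\{0,1\}^3$
by setting $v_i(t)=1$ when $Ng^tu_i\in J$. For each $i$, the values of $t$
with $v_i(t)=1$ form a cyclic interval of $\Z_n$ of size $\theta+O(1)$. (All
implied constants in this proof are absolute.) Thus $\{0,\dots,n-1\}$ splits
into at most seven intervals, called \emph{runs}, on which $v(t)$ is constant.

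On a run with value $v$, a move $W_{f,t}\in\cM^*$ changes the $\ell$th test of
$(x,y)$ by $\lambda(T^t\varepsilon)$, where
$\varepsilon=\sum_iv_i\delta_i+\ell\gamma$. Call the run \emph{idle for
$\ell$} if $\lambda(T^t\varepsilon)=0$ for all $t\in\Z$. By
Lemma~\ref{lem:linear}(b), a run of length $h$ that is not idle provides at
least $\lfloor h/k\rfloor-27k^2$ active moves. Since $L<p$, a run is idle for
at most one $\ell$. Some run has length at least $p_0/7$, and this gives (F2).

Call a run \emph{long} if its length is at least $h_0=k(M+27k^2)$. If (F1)
fails for $\ell$, then every long run is idle for $\ell$. Choose $t$ with
$\lambda(T^t\gamma)\neq0$. The ratios
$\alpha_i=\lambda(T^t\delta_i)/\lambda(T^t\gamma)$ then solve the system
\[
\alpha_0+\alpha_1+\alpha_2=1,\qquad
v\cdot\alpha=-\ell\quad\text{for the value $v$ of each long run}
\]
over $\Z_p$. All minors of its augmented matrix are $O(L)$, and hence smaller
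than $p$ in absolute value. So the coefficient matrix and the augmented matrix
have the same ranks over $\mathbb Q$ as over $\Z_p$. By Cramer's rule, there
is a rational solution $\alpha$ with $\alpha_i=O(\ell+1)$. Evaluating
$\sum_{t=0}^{n-1}v(t)\cdot\alpha$ first by coordinates and then by runs gives
\[
\theta+O(\ell+1)=-\ell n+O\bigl((\ell+1)h_0\bigr).
\]
But $\theta+\ell n\ge(\ell+1)L$, and $L$ is large in terms of $h_0$. This
contradiction proves (F1).
\end{clmproof}

As $|N|<|A|$, the lemma follows.
\end{proof}

\section{Nilpotent groups}

We shall need three known results.

\begin{lem}[{\cite[Theorem~3.1]{HS}}]\label{lem:abelian}
Connected Cayley digraphs of finite abelian groups have hamiltonian paths.
\end{lem}

\begin{lem}[{\cite[Proposition~3.1]{Morris2012}}]\label{lem:morris}
Let $S$ generate a finite nilpotent group $G$. If every connected Cayley
digraph of $\langle S^{-1}S\rangle$ has a hamiltonian path, then so does
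$\cay(G;S)$.
\end{lem}

\begin{lem}[Sekanina~\cite{Sekanina}]\label{lem:sekanina}
The vertices of a finite connected graph can be listed, beginning with any
given vertex, so that consecutive vertices are at distance at most $3$.
\end{lem}

Let $d\ge3$. The next two lemmas concern the digraph on $\Z^d$ with arcs
$x\to x+e_i$. Distances are measured in the maximum norm. The \emph{height}
$h(x)$ is the sum of the coordinates of $x$, and a \emph{level} consists of
all vertices of one height.

A \emph{frame} is an ordered triple $(f_0,f_1,f_2)$ of distinct standard basis
vectors, indexed by $\Z_3$. Let $\psi\colon\Z^d\to\Z_3$ be the homomorphism
that sends $f_i$ to $i$ and the other basis vectors to $0$. For $o\in\Z_3$,
the arcs
\[
x\to x+f_{\psi(x)+o},
\]
where $x$ ranges over one level, form a \emph{pattern}. The head of this arc
has $\psi$-value $2\psi(x)+o$, which determines the direction of the arc. So a
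pattern is a bijection from one level onto the next.

\begin{lem}\label{lem:patch}
There is $K=K(d)\ge1$ with the following property. Take a pattern, a vertex
$w$ of its lower level, and an integer $R\ge1$. The arcs between its two levels
can be given nonnegative weights, summing to $1$ at every vertex, so that arcs
of the pattern with tail within distance $R$ of $w$ have weight $1$, and all
arcs with tail at distance more than $KR$ from $w$ have weight $1/d$.
\end{lem}

\begin{proof}
We may assume $w=0$. Start with weight $1/d$ on every arc. For basis vectors
$e\ne e'$, a \emph{step} of size $\eta$ from a head $y$ to the head $y+e'-e$
moves weight $\eta$ from the arc $y-e\to y$ to the arc $y-e\to y+e'-e$. A
closed walk of steps of equal size preserves all vertex sums.

Put $r=R+2$ and $n=2d(2r+1)$, and let $B$ be the set of heads of norm at most
$r$. Take a basis vector $e$ outside the frame and $i\in\Z_3$. On each line in
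direction $f_i-e$ that meets $B$, choose one point $y\in B$. For each integer
$\ell$ with $2r<\ell\le2r+n$, start at $y-\ell(f_i-e)$ and take $2\ell$ steps
in each of the directions
\[
f_i-e,\qquad f_{i+1}-f_i,\qquad e-f_{i+1},
\]
in this order, all of size $1/(3dn)$. Apply all these closed walks, for all
$e$ and $i$.

The first side of such a walk contains in its interior every point of $B$ on
the line. The second and third sides avoid $B$, since on them the
$e$-coordinate and the $f_i$-coordinate, respectively, are smaller by $\ell$
than those of $y$. Hence every arc with head in $B$ now has weight $1/3$ if
its direction is in the frame, and weight $0$ otherwise.

We check that no weight has become negative. An arc with direction outside the
frame loses weight only on first sides, and at most $1/d$ in all. For fixed
$e$ and $i$, a given head lies on at most $2r+1$ second sides. Indeed, the head
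determines the plane of the walk, at most $2r+1$ of our lines lie in that
plane, and the line and the head determine $\ell$. The same holds for third
sides. So an arc with direction in the frame loses at most
$2d(2r+1)/(3dn)<1/d$.

Finally, for $v$ of height $-1$, consider the hexagon formed by the arcs
$v+f_i\to v+f_i+f_j$ with $i\neq j$. If $\psi(v)+o\ne0$, then its arcs lie
alternately in and out of the pattern. For each such $v$ with $\|v\|\le R+1$,
add $1/3$ to the three pattern arcs and subtract $1/3$ from the other three.
All these arcs have heads in $B$. An arc with direction in the frame lies in
two hexagons. Both are alternating if the arc is in the pattern, and exactly
one is alternating otherwise. Thus weights stay nonnegative, and the required
arcs reach weight $1$. Every change took place within distance $O_d(R)$ of $w$.
\end{proof}

A \emph{block} consists of six consecutive patterns with the same frame, in
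which a path that begins with $f_j$ takes the directions
\[
f_j,\ f_{-j},\ f_{j+1},\ f_{-j+1},\ f_{j+2},\ f_{-j+2}.
\]
After $t$ of these steps, the value of $\psi$ differs from $(-1)^tj$ by a
constant independent of $j$. So every pattern begins a block. A block
translates its whole bottom level by $2(f_0+f_1+f_2)$.

A sequence of consecutive blocks is a union of disjoint paths. We call them
\emph{strands} and name them by their initial vertices. At the start of each
block, the position of every strand differs from its name by the same vector.
A \emph{triangle} is a triple of strands $(v+f_0,v+f_1,v+f_2)$. It is
\emph{available} in a block with this frame if strand $v+f_i$ begins the block
with $f_{i-1}$ for each $i$. This holds for one of the three choices of $o$ in
the first pattern. To \emph{flip} the triangle is to replace these three
directions $f_{i-1}$ by $f_{i+1}$. A path arriving on strand $v+f_i$ then
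continues on strand $v+f_{i+1}$. A set of flips \emph{realizes} a permutation
$\pi$ if, for every $x$, the path that starts on strand $x$ ends on strand
$\pi(x)$.

\begin{lem}\label{lem:route}
For every $D$ there is a sequence of blocks, of total height $H=H(D,d)$, with
the following property. Let $\pi$ be a finite product of even permutations of
the strands, with disjoint supports of diameter at most $D$. Then $\pi$ is
realized by flips that involve only strands within distance $H$ of these
supports.
\end{lem}

\begin{proof}
Any two strands $x$ and $x+e_i-e_j$ lie in a triangle, so the triangles form a
connected hypergraph. Their $3$-cycles therefore generate all even
permutations of finite support. Up to translation there are only finitely many
possible factors of $\pi$. Hence, for some $E=E(D,d)$, each factor is a
product of at most $E$ such $3$-cycles, all within distance $E$ of its support.

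Colour the factors so that supports of the same colour are more than $2E$
apart. Since the supports are disjoint, the number of colours can be bounded in
terms of $D$ and $d$. A \emph{sweep} is a sequence of $3d(d-1)(d-2)$ blocks
such that every triangle is available in one of them. In one sweep we can
apply one $3$-cycle of every factor of a given colour. So $E$ sweeps for each
colour suffice.
\end{proof}

In the next two lemmas, $G$ is as in Theorem~\ref{thm:main}, and
$S=\{s_1,\dots,s_d\}$ satisfies
\begin{enumerate}
\item[(S1)] $3\le d\le2k^2$ and $\langle SS^{-1}\rangle=G$;
\item[(S2)] for each $i$ there are a prime $p_i\ge p_0$ and a homomorphism
$G\to\Z_{p_i}$ that sends $s_i$ to $1$ and the other generators to $0$.
\end{enumerate}
Identify $G/G'$ with $\Z^d/\Lambda$ by sending $s_i$ to $e_i$, and let
$\bar X=\cay(G/G';S)$. By (S2), the $i$th coordinate of every vector in
$\Lambda$ is divisible by $p_i$. All balls in $\Z^d$ considered below have
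radius bounded in terms of $k$. Since $p_0$ is chosen last, they embed in
$\bar X$, and we identify them with their images.

Every cycle of $\bar X$ lifts to a $G'$-tour. If a cycle contains the three
arcs leaving an available triangle, then Example~\ref{exa:hex} gives a switch
of this tour. The image of its voltage \eqref{eq:voltage} in $V(G')$ depends
only on the frame and on the position of the triangle in $\bar X$. We call it
the voltage of the triangle.

\begin{lem}\label{lem:start}
For every $D$ there is $H^*=H^*(D,k)$ such that for every $w\in\Z^d$ there is
a sequence of blocks, starting at the level of $w$ and of total height at most
$H^*$, with the following property. For any three vertices of that level
within distance $D$ of $w$, there are flips within distance $H^*$ of $w$ such
that:
\begin{enumerate}
\item[\rm(a)] the flips realize the identity;
\item[\rm(b)] if a cycle factor of $\bar X$ contains all the resulting arcs
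within distance $H^*$ of $w$, and one of its cycles contains the three
vertices, then that cycle lifts to a flexible $G'$-tour.
\end{enumerate}
\end{lem}

\begin{proof}
We begin by finding enough voltages near any vertex.

\begin{clm}\label{clm:gen}
For every $z\in\Z^d$, the group $V(G')$ is generated by the voltages of the
triangles whose first vertex has position $z+x$, where $h(x)=0$ and
$\|x\|\le k^2$.
\end{clm}

\begin{clmproof}
Let $V_j$ be generated by the voltages with $h(x)=0$ and $\|x\|\le j$. Suppose
that $V_j=V_{j+1}$. Then $V_j$ is invariant under conjugation by $SS^{-1}$,
and hence by $G$. By \eqref{eq:voltage}, the elements $s_is_1^{-1}$ commute
modulo the preimage of $V_j$ in $G'$. They generate $G$, so $V_j=V(G')$. The
claim now follows from Lemma~\ref{lem:linear}(a).
\end{clmproof}

Let $B$ be the set of strands within distance $D+k^2+1$ of $w$. By
Lemma~\ref{lem:route}, one fixed sequence of blocks, which we call a
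\emph{router}, can realize every even permutation of $B$. Put $b=kM'+2$. A
\emph{stretch} consists of $3b+2$ consecutive blocks with the same frame, in
each of which the same triangle of strands in $B$ is available. Its voltage is
that of this triangle in its first block.

Append a router and a stretch repeatedly, each time choosing a stretch whose
voltage is not generated by the earlier ones. By Claim~\ref{clm:gen}, after at
most $k^2$ repetitions the voltages generate $V(G')$. Call these stretches
\emph{early}. Run the same process a second time to obtain \emph{late}
stretches, and finish with a router. This sequence does not depend on the three
given vertices, and its height is bounded in terms of $D$ and $k$.

Let $Q_0,Q_1,Q_2$ be the paths that start at the three vertices. Use each
router to bring them onto the triangle of the next stretch. In each early
stretch, flip the triangle in blocks $b+1$ and $2b+2$. This leaves three
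\emph{parts} of $b$ blocks, and from one part to the next the paths are
shifted cyclically on the triangle. Use the last router to obtain (a). Choose
$H^*$ so that the three paths and all flips lie within distance $H^*$ of $w$.

Now consider a cycle as in (b). Let $\cU$ consist of the first switch of each
late stretch. The switches in the parts of an early stretch can be written as
$g^tU$, where $U$ is the first of them and $g\in G$ has image
$2(f_0+f_1+f_2)$. Any three consecutive switches in one part form a move. Let
$\cM$ be the set of all these moves. Each avoids $\cU$ and meets at most four
others.

Let $\lambda$ be a functional on $G'$. Choose an early stretch on whose
voltage $\lambda$ is nonzero, and let $T$ be conjugation by the corresponding
$g$. Each strand of its triangle follows the same word in every block. So if
$\delta_i$ and $\gamma$ belong to its first move, then $T^t\delta_i$ and
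$T^t\gamma$ belong to the move that begins with $g^tU$. By
Lemma~\ref{lem:linear}(b), $\lambda(T^t\gamma)$ is not identically zero, and
$\lambda(\beta)$ has at least $(b-2)/k=M'$ active moves.

Take a pair $(x,y)$ of $\cU$, say with $x$ over $Q_0$ and $y$ over $Q_1$. The
path from $G'x$ to $G'y$ contains the early portion of $Q_1$, misses that of
$Q_0$, and contains all or none of $Q_2$. Thus the vector $v$ in
\eqref{eq:change} is constant on each part. Its three values are the cyclic
shifts of a vector with $j$ ones, where $j\in\{1,2\}$. The three elements
$\varepsilon=\sum_i(v_i+\ell)\delta_i$ therefore add up to $(j+3\ell)\gamma$.
Since $0<j+3\ell<p_0$, one of the three sequences $\lambda(T^t\varepsilon)$ is
not identically zero, and its part contains at least $M'$ active moves. This
proves (F1) and (F2).
\end{proof}

\begin{lem}\label{lem:factor}
The digraph $\bar X$ has a cycle factor with at most two cycles, each of which
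lifts to a flexible $G'$-tour.
\end{lem}

\begin{proof}
Take $K$ from Lemma~\ref{lem:patch}. By a packing argument, there is $C=C(d)$
such that, for every $R$, any subset of $\Z^d/\Lambda$ with mutual distances
greater than $R$ has a $C$-colouring in which points of equal colour are more
than $20KR$ apart. For $1\le j\le5C+1$ define recursively
\[
t_1=10,\qquad D_j=2t_j+80,\qquad t_{j+1}=t_j+H_j+10,
\]
where $H_j=H(D_j,d)$ for $j\le5C$, and $H_j=2H^*(D_j,k)$ for $j=5C+1$. Put
$R=100\,t_{5C+2}$, let $P_0\ge100dKR$ be an integer depending only on $k$, and
assume $p_0\ge dP_0^2$.

\smallskip\noindent\emph{A time function.}
Define a linear map $\tau\colon\Z^d\to\mathbb R$ by
$\tau(e_i)=P_0\lfloor p_i/P_0\rfloor/p_i$. Then $1/2<\tau(e_i)\le1$, and
\begin{equation}\label{eq:time}
|\tau(x)-h(x)|\le1\qquad\text{whenever }\|x\|\le P_0 .
\end{equation}
We have $\tau(\Lambda)=P\Z$ for a positive multiple $P$ of $P_0$, so $\tau$ is
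defined modulo $P$ on $\bar X$. Let $\Sigma=\{x\in\Z^d:0\le\tau(x)<1\}$. Its
image $\bar\Sigma$ consists of all vertices of $\bar X$ with time in $[0,1)$.

\smallskip\noindent\emph{A first cycle factor.}
Let $W\ni0$ be a maximal subset of $\bar\Sigma$ with mutual distances greater
than $R$. Represent its points in $\Sigma$, and colour it as above. We divide
the indices $1,\dots,5C$ into five consecutive \emph{rounds}, and in each
round we assign one index to each colour. For each $j\le5C$ and each $w\in W$
with the colour of $j$, place the sequence of Lemma~\ref{lem:route} for $D_j$,
starting at height $h(w)+t_j$. For $j=5C+1$ take only $w=0$, and place two
consecutive sequences from Lemma~\ref{lem:start} for $D_j$. The first is based
at $t_je_1$, and the second at the end of the strand that starts there. We
refer to the sequences with index $j$ as \emph{stage} $j$.

Apply Lemma~\ref{lem:patch} to each pattern in these sequences, with radius
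$4R$ and centre $w+te_1$, where $h(w)+t$ is the height of its lower level. The
arcs whose weights differ from $1/d$ have tails within distance $5KR$ of $w$.
By \eqref{eq:time}, these tails have time in $[t-1,t+2)$. So different
applications alter disjoint sets of arcs of $\bar X$: different stages are
separated in time, different $w$ in one stage are separated in distance, and
the patterns of one sequence use different levels.

Give every other arc of $\bar X$ weight $1/d$. The weights form a doubly
stochastic matrix. By Birkhoff's theorem, there is a cycle factor $F$ that uses
only arcs of positive weight. It contains every arc of weight $1$, and hence
all arcs of our sequences with tail within distance $3R$ of the corresponding
$w$.

\smallskip\noindent\emph{A cross-section.}
Let $Y$ be the set of vertices of $\bar\Sigma$ whose predecessor in $F$ is not
in $\bar\Sigma$. Every arc increases time by an amount in $(1/2,1]$. Hence
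every cycle of $F$ meets $Y$, and every vertex of $\bar\Sigma$ is within
distance $1$ of $Y$. Let $\rho$ be the first-return permutation of $F$ on $Y$.
The \emph{track} of $x\in Y$ is the path of $F$ from $x$ to $\rho(x)$.

Every lattice line parallel to $e_1$ meets $\Sigma$, and points of $\Sigma$ on
the same line, or on lines that differ by some $e_i$, are within distance $3$.
So $Y$ is connected by jumps of length at most $5$. It clearly has at least six
points. By Lemma~\ref{lem:sekanina}, we can list $Y$ as $x_1,x_2,\dots$ so that
$x_1$ is within distance $1$ of $0$ and consecutive terms are within distance
$15$. Call a permutation of $Y$ \emph{local} if it is even and its support lies
among six consecutive terms.

\begin{clm}\label{clm:merge}
There is a permutation $\pi=\pi_5\pi_4\pi_3\pi_2\pi_1$ of $Y$, with each
$\pi_i$ a product of disjoint local permutations, such that $\pi\rho$ has at
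most two cycles, each containing at least three of $x_1,\dots,x_6$.
\end{clm}

\begin{clmproof}
Let $\kappa_i$ be the transposition $(x_i\ x_{i+1})$. Choose some of the
$\kappa_i$ that form a spanning tree on the set of cycles of $\rho$. Let $\xi$
and $\eta$ be the products of the chosen $\kappa_i$ with odd and even index,
respectively. Then $\xi\eta\rho$ is a single cycle. Write $\xi=\kappa_1^a\xi'$
and $\eta=\kappa_2^b\eta'$, with $a,b\in\{0,1\}$ and $\xi',\eta'$ even. Then
\[
\xi\eta=(\kappa_1^a\kappa_2^b)\,(\kappa_2^b\xi'\kappa_2^b)\,\eta' .
\]
Each of $\xi'$ and $\eta'$ is a product of distinct permutations
$\kappa_i\kappa_{i+2}$, with $i$ of fixed parity. Sorting them by $i$ modulo
$4$ splits it into two products of disjoint local permutations. Those of
$\xi'$ stay local after conjugation by $\kappa_2$.

If $a=b$, take $\pi=\xi\eta$. Otherwise choose $x,y$ that are opposite in the
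cyclic order induced by $\xi\eta\rho$ on $x_1,\dots,x_6$, and take
$\pi=(x\ y)\xi\eta$. Then $(x\ y)\kappa_1^a\kappa_2^b$ is local, and $\pi\rho$
has two cycles, each containing three of the six points.
\end{clmproof}

\noindent\emph{Merging the cycles.}
Assign each local factor of $\pi_i$ to a point $w\in W$ within distance $R$ of
its support, and to the stage $j$ of round $i$ that has the colour of $w$. A
point of the support can be written as $w+x$ with $\|x\|\le R+75$. Both $w$ and
$w+x$ have time in $[0,1)$ modulo $P$, and $|\tau(x)|<P/2$. Hence
$|\tau(x)|<1$ and $|h(x)|\le2$. The track of this point therefore reaches
height $h(w)+t_j$ in at most $t_j+2$ steps, and then follows a strand of the
sequence placed there. The strands obtained from one factor form a set of
diameter at most $75+2(t_j+2)\le D_j$.

By Lemma~\ref{lem:route}, all factors assigned to $w$ and $j$ can be realized
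on these strands together, by flips within distance $3R$ of $w$. Do this for
all $w$ and all $j\le5C$. No arc entering $\bar\Sigma$ is changed, and each
track meets the stages in increasing order. So the new cycle factor has
first-return permutation $\rho\pi$ on $Y$, and all its cycles meet $Y$. It
therefore has at most two cycles. The portions of the tracks beyond stage $5C$
succeed one another according to $\pi\rho$.

The tracks of $x_1,\dots,x_6$ enter the last stage $j=5C+1$ within distance
$D_j$ of $t_je_1$. By Claim~\ref{clm:merge}, each cycle contains three of these
entry points. Use one of the two sequences of the last stage for each cycle,
and make the flips of Lemma~\ref{lem:start} for three of its strands. These
flips realize the identity, so they change neither the number of cycles nor
which entry points share a cycle. By Lemma~\ref{lem:start}(b), each cycle now
lifts to a flexible $G'$-tour.
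\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p_0$ large enough for the preceding lemmas and all $d\le2k^2$. The
hypotheses on $G$ pass to subgroups, so we may argue by induction on $|G|$. Let
$S$ generate $G$. By Lemma~\ref{lem:abelian}, we may assume that $G$ is not
abelian.

Let $S_0$ be a smallest subset of $S$ with $\langle S_0\rangle'=G'$. We show
that $|S_0|\le2k^2$. For $B\subseteq S$, put $N(B)=\langle B\rangle'\Phi(G')$.
Suppose that $N(B\cup\{s,t\})=N(B)$ for all $s,t\in S$. Then $N(B)$ is
normalized by $S$ and contains every commutator $[s,t]$. So $N(B)=G'$, and
hence $\langle B\rangle'=G'$. Starting from the empty set, we can thus enlarge
$N(B)$ by adding at most two generators at a time until it equals $G'$. By
Lemma~\ref{lem:linear}(a), this takes at most $k^2$ steps.

The subgroup $G_0=\langle S_0\rangle$ contains $G'$, so it is normal with
abelian quotient. If $G_0\ne G$, then by induction each coset of $G_0$ has a
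hamiltonian path starting at any prescribed vertex. Traversing the cosets
along a hamiltonian path of $\cay(G/G_0;S)$ gives the result. We may therefore
assume that $S=S_0$.

By Lemma~\ref{lem:morris} and induction, we may also assume that
$\langle S^{-1}S\rangle=G$. The conjugate subgroup $\langle SS^{-1}\rangle$ is
then $G$ as well, and $|S|\ge3$ because $G$ is not cyclic. This is (S1).

For $s_i\in S$, the subgroup $G_i=\langle S\setminus\{s_i\}\rangle$ satisfies
$G_i'\ne G'$. Hence there is a prime $p_i$ dividing $|G'|$ for which $G_i$ does
not contain the Sylow $p_i$-subgroup of $G$. So $G_i$ lies in a normal subgroup
of index $p_i$, which cannot contain $s_i$. This is (S2).

By Lemmas~\ref{lem:factor} and~\ref{lem:lift}, $\cay(G;S)$ has a cycle factor
with at most two cycles. If there is one cycle, it is hamiltonian. If there are
two, then by connectivity some arc $x\to y$ joins them. Traverse the first
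cycle so as to end at $x$, take this arc, and traverse the second cycle from
$y$. This is a hamiltonian path.
\end{proof}

We close with a family of digraphs to which the results of~\cite{Morris2012} do
not apply.

\begin{exa}\label{exa:sl2}
Let $p,q\ge p_0(3)$ be distinct primes and let $n\ge3$. Let
$G_p\le\mathrm{SL}_2(\Z/p^n\Z)$ be generated by
\[
a_p=\begin{pmatrix}1&p\\0&1\end{pmatrix},\qquad
b_p=\begin{pmatrix}1&0\\p&1\end{pmatrix},
\]
and define $G_q$ in the same way. Both groups are non-abelian. The group $G_p$
lies in the first congruence subgroup, which is a powerful $p$-group with three
generators. Hence every subgroup of $G_p$ has three generators~\cite{LuMa}. It
follows that $G=G_p\times G_q$ satisfies the hypotheses of
Theorem~\ref{thm:main} with $k=3$. Its nilpotency class tends to infinity with
$n$, since $a_p$ and $b_p$ generate a free subgroup of $\mathrm{SL}_2(\Z)$.

Take $S=\{(a_p,1),\,(1,a_q),\,(b_p,b_q)\}$. This set generates $G$, and no
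proper subset does. The subgroup $\langle S^{-1}S\rangle$ contains
$(a_p^{-1},a_q)$. The two components have coprime orders, so it contains
$(a_p,1)$, and hence all of $S$. Thus Lemma~\ref{lem:morris} gives no
reduction, the outdegree cannot be lowered to two, and $|G'|$ is not a prime
power. By Theorem~\ref{thm:main}, $\cay(G;S)$ has a hamiltonian path for every
$n$.
\end{exa}

\section*{Data Availability}

The proofs use no data and no computer calculations.

\end{document}
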